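\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}\newcommand{\E}{\mathcal E}
\newcommand{\Nor}{\mathcal N}\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Vect}{\mathrm{Vec}}

\title{Twisted Modules and Equivariant Topological Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the traces of a finite group $G$ on the twisted modules of a holomorphic vertex operator algebra $V$ of central charge $c$. For a non-anomalous action, we show that they form the character of a unique class of degree $-2c$ in genuine $G$-equivariant topological modular forms with $6$ inverted, and that $24$ times this character comes from an integral class. The order of $G$ is not inverted. We assume that certain centralizers in $G$ have even Morava $K$-theory; without this assumption there is a single obstruction, in a finite group supported at supersingular elliptic curves. These results follow from an integral description of equivariant elliptic cohomology, for all finite groups, by the axioms of generalized moonshine.
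\end{abstract}

\section{Introduction}

Orbifold conformal field theory began with the moonshine module of Frenkel, Lepowsky and Meurman and the work of Dixon, Harvey, Vafa and Witten. Its basic objects are the twisted modules for a vertex operator algebra $V$ and a group $G$ of automorphisms. Du and Huang \cite{DH} developed their intertwining operators and tensor products, aiming at Huang's conjecture that they form a $G$-crossed braided tensor category. For strongly rational $V$ and finite $G$, this conjecture has been proved by Xu \cite{Xu}. Riesen \cite{Ri} has proved that $V^G$ is again strongly rational. Combined with the work of Dong--Li--Mason \cite{DLM}, Kirillov \cite{Ki} and McRae \cite{Mc}, this gives the following.

\begin{thm}\label{known}
Let $V$ be a strongly rational holomorphic vertex operator algebra and $G$ a finite group of automorphisms. Each $g\in G$ has a unique irreducible twisted module $V(g)$. The twisted modules form a tensor category equivalent to $\Vect_G^{\omega}$ for some $\omega\in H^3(G,\C^\times)$. The algebra $V^G$ is strongly rational, and its module category is braided equivalent to the Drinfeld center of $\Vect_G^\omega$.
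\end{thm}

The action is \emph{non-anomalous} if $\omega$ is trivial. In that case we fix a trivialization. Then the centralizer $C_G(g)$ acts on $V(g)$, and for commuting $g,h$ we have the traces
\[
\varphi_V(g,h;\tau)=\eta(\tau)^{-2c}\operatorname{tr}_{V(g)}h\,q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]

Functions of commuting pairs of this kind appear in Norton's generalized moonshine \cite{No}. They also appear in topology, as the characters of Hopkins, Kuhn and Ravenel \cite{HKR}. It has long been expected that the two are the same; see Baker--Thomas \cite{BT}, Morava \cite{Mo} and Ganter \cite{Ga}. Let $\TMF_G$ be the fixed-point spectrum of genuine $G$-equivariant topological modular forms, constructed by Lurie \cite{Lu} (see also \cite{GM}). In the program of Segal, Stolz and Teichner \cite{ST}, the expectation takes the following form; compare \cite{JF,LP}.

\begin{conj}\label{conj}
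For a non-anomalous action, $\varphi_V$ is the character of a class in $\pi_{-2c}\TMF_G$.
\end{conj}

With $|G|$ inverted, equivariant elliptic cohomology is described by class functions, as in Devoto's theory \cite{De}. Away from $6|G|$ the conjecture thus amounts to modular invariance. Ganter \cite{Ga} related generalized moonshine to equivariant cohomology of the Tate curve, which describes a neighborhood of the cusp. At a prime $p$ dividing $|G|$, neither description reaches the supersingular curves. There the theory is the height two Morava $E$-theory of classifying spaces, which has no known description by representations.

In the present paper we treat these primes. Let $K(2)$ be Morava $K$-theory of height two at $p$. Let $N_G$ be the product of the primes $p$ for which $K(2)^{\rm odd}(BC_G(a,b))\ne0$ for some commuting $a,b\in G$ of order prime to $p$. By \cite[Theorem E]{HKR}, $p\nmid N_G$ if the Sylow $p$-subgroups of $G$ are abelian, and $N_G=1$ for all symmetric groups. Groups with $N_G>1$ exist \cite{Kr}.

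\begin{thm}\label{main}
Let $V$ be a strongly rational holomorphic vertex operator algebra of central charge $c$, with a non-anomalous action of a finite group $G$ of automorphisms.
\begin{enumerate}
\item[(1)] $\varphi_V$ is the character of a unique class in $\pi_{-2c}\TMF_G[1/6N_G]$.
\item[(2)] $24\varphi_V$ is the character of a class in $\pi_{-2c}\TMF_G[1/N_G]$.
\item[(3)] Let $p$ be any prime, including $2$ and $3$, with $K(2)^*(BG)$ even. Let $E$ be the Morava $E$-theory of a supersingular curve over $\overline{\F}_p$. Then the restriction of $\varphi_V$ to pairs of $p$-elements is the character of a unique class in $E^{2c}(BG)$.
\end{enumerate}
\end{thm}

We deduce this from a theorem about all finite groups. Let $\Nor_k(G)$ be the group of \emph{Norton series} of weight $k$. These are the modular covariant functions of commuting pairs $(g,h)$ whose Fourier coefficients are virtual characters of $C_G(g)$ (Definition~\ref{norton}). Let $\M$ be the moduli stack of elliptic curves over $\Z$, $\underline\omega$ its Hodge bundle, and $\E$ the sheaf on $\M$ given by $\pi_0$ of $G$-equivariant elliptic cohomology.

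\begin{thm}\label{sheaf}
For every finite group $G$ and every $k\in\Z$, the character map is an isomorphism
\[
H^0(\M,\E^{\vee\vee}\otimes\underline\omega^k)\cong\Nor_k(G).
\]
The character map $\pi_{2k}\TMF_G[1/6]\to\Nor_k(G)[1/6]$ has finite kernel and cokernel, and is an isomorphism after inverting $N_G$.
\end{thm}

The proof writes the contribution of $V(g)$, on the Tate curve, as a transfer from $C_G(g)$ of a polynomial in Chern classes. These classes are defined using a coordinate chosen at a supersingular point. The resulting identity therefore gives integrality along the whole fiber in characteristic $p$. What remains has codimension two in $\M$.

Transferred characteristic classes were introduced in this subject in \cite{HKR}. The decomposition by centralizers on the ordinary locus underlies \cite{Ga} and the character maps of Stapleton \cite{Sta} and Lurie \cite{Lu}. To our knowledge, Theorems~\ref{main} and~\ref{sheaf} are new for nonabelian groups at primes dividing their order.

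We do not prove Conjecture~\ref{conj} in full: the factor $24$ and the primes dividing $N_G$ remain. For $G=1$, removing the factor $24$ is the open divisibility conjecture of Lin and Pei \cite{LP}. We also do not treat anomalous actions. Our classes are constructed from their characters, not from a geometric model of $\TMF$.

This paper is organized as follows. In Section~\ref{s2}, we show that twisted modules give Norton series. In Section~\ref{s3}, we recall equivariant elliptic cohomology and its characters. In Section~\ref{s4}, we compare the Tate curve with a supersingular curve. In Section~\ref{s5}, we prove the two theorems.

\section{Twisted modules and Norton series}\label{s2}

A vertex operator algebra is \emph{strongly rational} if it is simple, of CFT type, self-contragredient, rational and $C_2$-cofinite. It is \emph{holomorphic} if it is also its own only irreducible module. Then $c\in8\Z$. We write $R(H)$ for the ring of virtual complex characters of a finite group $H$, and $N$ for a multiple of the exponent of $G$.

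\begin{defn}\label{norton}
A \emph{Norton series of weight $k$} is a family of holomorphic functions $f(g,h;\tau)$ on the upper half plane, indexed by commuting pairs in $G$, satisfying the following conditions:
\begin{enumerate}
\item[(1)] \emph{Conjugation invariance}: $f(xgx^{-1},xhx^{-1};\tau)=f(g,h;\tau)$ for $x\in G$.
\item[(2)] \emph{Modular covariance}:
\[
f(g,h;\tau+1)=f(g,gh;\tau),\qquad f(g,h;-1/\tau)=\tau^kf(h,g^{-1};\tau).
\]
\item[(3)] \emph{Integrality}: $f(g,h;\tau)=\sum_{r\in\frac1N\Z}\chi_{g,r}(h)q^r$, where $\chi_{g,r}\in R(C_G(g))$ and $\chi_{g,r}=0$ for $r\ll0$.
\end{enumerate}
If (3) holds only with $\chi_{g,r}\in R(C_G(g))\otimes\Q$, we call $f$ a \emph{rational Norton series}.
\end{defn}

\begin{prop}\label{voa}
For a non-anomalous action, $\varphi_V\in\Nor_{-c}(G)$.
\end{prop}

\begin{proof}
By Theorem~\ref{known}, the irreducible $V^G$-modules $M_{g,\pi}$ correspond to the simple objects of the center of $\Vect_G$. Here $g$ runs over conjugacy classes and $\pi$ over irreducible representations of $C_G(g)$. We have $V(g)=\bigoplus_\pi\pi\otimes M_{g,\pi}$. Put
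\[
Z(g,h;\tau)=\sum_\pi\operatorname{tr}\pi(h)\,\operatorname{ch}M_{g,\pi}(\tau),
\]
extended by conjugation invariance, so that $\varphi_V=\eta^{-2c}Z$. Contragredient modules have equal characters, so $Z(g^{-1},h^{-1};\tau)=Z(g,h;\tau)$.

The canonical twist on $(g,\pi)$ is the scalar $\pi(g)$. The twist $e^{2\pi iL(0)}$ is another ribbon structure, and it is trivial on the summands $M_{1,\pi}$ of $V$. Two ribbon structures differ by the monodromy with an invertible object of order at most two. Hence $e^{2\pi iL(0)}=\epsilon(g)\pi(g)$ on $M_{g,\pi}$ for a homomorphism $\epsilon\colon G\to\{\pm1\}$.

By Zhu \cite{Zhu} and Huang \cite{Hu}, the characters transform under $\tau\mapsto-1/\tau$ by a scalar multiple of the categorical $S$-matrix. For the canonical ribbon structure, the normalized $S$-matrix acts on commuting pairs by $(g,h)\mapsto(h,g^{-1})$, up to charge conjugation \cite[Section 3.2]{BK}. Therefore
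\[
Z(g,h;-1/\tau)=\kappa\,\epsilon(g)\epsilon(h)\,Z(h,g^{-1};\tau)
\]
for a constant $\kappa$. Taking $g=h=1$ and $\tau=i$ gives $\kappa=1$. Now take $g=1$ and $\tau=i/y$ with $y\to\infty$. The left side is $e^{2\pi yc/24}(1+o(1))$, and $Z(h,1;i/y)>0$. Thus $\epsilon(h)=1$.

It follows that $Z(g,h;\tau+1)=e^{-2\pi ic/24}Z(g,gh;\tau)$, and that the weights of $V(g)$ lie in $\frac1N\Z$. Since $8\mid c$, multiplication by $\eta^{-2c}$ gives (2) with $k=-c$. It also gives (3), since $\eta^{-2c}$ has integer coefficients.
\end{proof}

\section{Equivariant elliptic cohomology and its characters}\label{s3}

Let $C$ be an elliptic curve over an algebraically closed field of characteristic zero. Let $T$ be its full Tate module and $T^\vee=\Hom(T,\widehat\Z)$. Let $X_G(C)$ be the set of conjugacy classes of continuous homomorphisms $\alpha\colon T^\vee\to G$. A basis of $T$ identifies such homomorphisms with commuting pairs. The sets $X_G(C)$ form a finite \'etale cover of $\M_\Q$. We denote its sheaf of functions by $\mathcal C_G$.

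If $H$ is abelian, then
\[
\Hom(T^\vee,H)=H\otimes T=\Hom(\widehat H,C),\qquad \widehat H=\Hom(H,\Q/\Z).
\]
So a complex representation $\rho$ of $G$, decomposed under the image of $\alpha$, determines a multiset $\rho(\alpha)$ of $\dim\rho$ torsion points of $C$.

On the Tate curve $\mathbb G_m/q^\Z$ we always use the basis given by the points $(q^{1/N},\zeta_N)$, where $\zeta_N=e^{2\pi i/N}$. For $\alpha=(g,h)$ we then have
\begin{equation}\label{points}
\rho(\alpha)=\{q^{u_1}w_1,\dots,q^{u_d}w_d\},
\end{equation}
where $(e^{2\pi iu_j},w_j)$ are the joint eigenvalues of $\rho(g)$ and $\rho(h)$.

\begin{lem}\label{rational}
Evaluation on the Tate curve identifies $H^0(\M_\Q,\mathcal C_G\otimes\underline\omega^k)$ with the rational Norton series of weight $k$. Their coefficients have bounded denominators.
\end{lem}

\begin{proof}
Take $N\ge3$. A section is a conjugation invariant, $GL_2(\Z/N)$-equivariant family of sections of $\underline\omega^k$ on the moduli scheme $\M(N)_\Q$ of full level $N$ structures, indexed by commuting pairs. By the $q$-expansion principle \cite{Ka}, sections on $\M(N)_\Q$ are the weakly holomorphic forms for $\Gamma(N)$ with coefficients in $\Q(\zeta_N)$. These have bounded denominators.

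Equivariance under $SL_2(\Z/N)$ is condition (2). Equivariance under $\operatorname{diag}(1,d)$ says that $\sigma_d(\chi_{g,r}(h))=\chi_{g,r}(h^d)$, where $\sigma_d(\zeta_N)=\zeta_N^d$. This holds for all $d$ exactly when the inner products of $\chi_{g,r}$ with the irreducible characters are rational.
\end{proof}

For $\operatorname{Spec}R\to\M$ \'etale, let $A$ be the Goerss--Hopkins--Miller--Lurie ring spectrum with $\pi_0A=R$ and $\pi_{2k}A=\underline\omega^k$. It carries an oriented elliptic curve $C$. Let $A_G$ be the tempered cohomology spectrum of $BG$ for the torsion of $C$ \cite{Lu}. The spectra $A_G$ form a sheaf on $\M$. Its sections over $\M[1/n]$ are denoted by $\TMF_G[1/n]$, and $\E$ is its sheaf $\pi_0$.

For a point $x\in\M(\overline\F_p)$, let $A_x$ be the completion at $x$. It has $\pi_0A_x=W[[t]]$, where $W=W(\overline\F_p)$. We use the following results.

\begin{thm}[Lurie {\cite[Sections 2.7, 3, 4.2, 4.3 and 4.7]{Lu}}]\label{lurie}
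\leavevmode
\begin{enumerate}
\item[(1)] $A_G$ is a perfect $A$-module, and its formation commutes with base change. For abelian $G$ it is even, and $\pi_0A_G$ is the ring of functions on $\Hom(\widehat G,C)$.
\item[(2)] Restriction to abelian subgroups gives an isomorphism $\E\otimes\Q\cong\mathcal C_G$, the \emph{character map}. The odd homotopy sheaves are rationally zero.
\item[(3)] Let $x$ have formal group of height $e\in\{1,2\}$. After a faithfully flat extension of $A_x$, there is an equivalence, natural in $G$,
\[
(A_x)_G\simeq\prod_{[\beta]}A_x^{\,BC_G(\beta)}.
\]
Here $\beta$ runs over the conjugacy classes of continuous homomorphisms $\Z_p^{2-e}\times\prod_{\ell\ne p}\Z_\ell^2\to G$, and the factors are ordinary function spectra. For $e=2$ no extension is needed, and $A_x$ is a Morava $E$-theory. For abelian $G$, the equivalence is induced by the splitting of the torsion of $C$ into its connected and \'etale parts.
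\end{enumerate}
\end{thm}

\begin{prop}\label{free}
Outside the supersingular points in the characteristics dividing $N_G$, the sheaf $\E$ is locally free and the odd homotopy sheaves vanish.
\end{prop}

\begin{proof}
The homotopy sheaves are coherent by Theorem~\ref{lurie}(1), so we may check at a point $x\in\M(\overline\F_p)$. By faithfully flat descent in Theorem~\ref{lurie}(3), each $A_x^{BH}$ with $H=C_G(\beta)$ is perfect, and it suffices to show that it is even and free.

Its reduction modulo $(p,t)$ has homotopy $K(e)^*(BH)$, with coefficients extended. This is even for $e=1$ by \cite{Ku}, and for $e=2$ and $p\nmid N_G$ by definition. A perfect module over $A_x$ with even reduction is even and free, by Nakayama's lemma.
\end{proof}

We also need the classical character theory at a supersingular point. Write $E=A_x$. For a finite group $H$, restriction to abelian $p$-subgroups assigns to each $y\in E^0(BH)$ a function on the homomorphisms $\alpha\colon T^\vee\to H$ with $p$-group image. We call these $\alpha$ \emph{$p$-typical}. Here $T$ is the Tate module of the generic fiber of the curve over $E^0$.

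\begin{thm}\label{hkr}
\leavevmode
\begin{enumerate}
\item[(1)] {\rm\cite[Theorem C]{HKR}} The character map identifies $E^0(BH)[1/p]$ with the ring of functions on the finite \'etale $E^0[1/p]$-scheme of conjugacy classes of $p$-typical $\alpha$.
\item[(2)] {\rm\cite[Theorem D]{HKR}} For $H'\le H$, the transfer acts on characters by
\[
(\Tr_{H'}^Hy)(\alpha)=\sum_{sH'\in(H/H')^{\operatorname{im}\alpha}}y(s^{-1}\alpha s).
\]
\item[(3)] {\rm\cite{Str}} For $y\in E^0(BH)$, the sum
\[
\int y=\frac1{|H|}\sum_{\alpha\ p\text{-typical}}y(\alpha),
\]
taken over homomorphisms, lies in $E^0$.
\end{enumerate}
\end{thm}

A coordinate $z$ on the formal group of $E$ defines Chern classes $c_j(\rho)\in E^0(BH)$. By restriction to abelian subgroups,
\begin{equation}\label{chern}
\prod_{P\in\rho(\alpha)}(X+z(P))=\sum_{j=0}^{\dim\rho}c_j(\rho)(\alpha)\,X^{\dim\rho-j}.
\end{equation}

\section{Chern classes and transfers on the Tate curve}\label{s4}

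Fix a prime $p$ and an embedding $\overline\Q\subset\overline\Q_p$. Write $N=mp^n$ with $p\nmid m$ and $m\ge3$. Let $Y$ be the connected component of $\M(m)_W$ containing the Tate curve with level structure $(q^{1/m},\zeta_m)$. It is a smooth curve over $W$ with irreducible special fiber \cite{KM}.

Let $O$ be the local ring of $Y$ at the generic point of this fiber, and $K$ its fraction field. Choose a supersingular point $x\in Y(\overline\F_p)$. Let $E$ be its Morava $E$-theory, so that $E^0=\widehat{\mathcal O}_{Y,x}=W[[t]]$. Let $B$ be the $p$-adic completion of $W((q^{1/N}))$. The point $x$ and the Tate curve give local inclusions
\[
O\subset E^0_{(p)},\qquad O\subset B
\]
of discrete valuation rings with uniformizer $p$. Both are faithfully flat.

For $H\le G$, let $\Cl(H)$ be the $K$-algebra of functions on the finite \'etale $K$-scheme of conjugacy classes of $p$-typical $\alpha\colon T^\vee\to H$. We use its two scalar extensions.

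On the supersingular side, let $M(H)\subset\Cl(H)\otimes_K\operatorname{Frac}E^0$ be the $E^0_{(p)}$-span of the characters of $E^0(BH)$. It is a ring, and these rings are preserved by restrictions and transfers.

On the Tate side, $\Cl(H)\otimes_KB[1/p]$ consists of conjugation invariant functions $f(g,h)$ of commuting $p$-elements. They take values in $B[1/p,\zeta_{p^n}]$ and satisfy $\sigma_df(g,h)=f(g,h^d)$, where $\sigma_d$ fixes $B$ and raises $\zeta_{p^n}$ to the power $d$.

Choose a local equation $z$ for the zero section of the universal curve $C$, at the origin of the fiber over $x$. It restricts to a coordinate on the formal group of $E$. Since $x$ is supersingular, the finite $\mathcal O_{Y,x}$-scheme $C[p^n]$ has that origin as its only closed point. So $z$ is regular on it, and $z$ generates its ring of functions by Nakayama's lemma. Thus
\begin{equation}\label{embed}
z\colon C[p^n]\longrightarrow\mathbb A^1\quad\text{is a closed immersion}
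\end{equation}
over $\mathcal O_{Y,x}$, and hence over $O$ and over $B$.

Formula \eqref{chern} now defines elements $c_j(\rho)\in\Cl(H)$, integral over $O$. Let $L(H)$ be the $O$-algebra they generate as $\rho$ runs over the irreducible representations of $H$. It is a finite $O$-module. Its generators are characters of Chern classes, so
\begin{equation}\label{LM}
L(H)\subset M(H).
\end{equation}

For a central $p$-element $g\in H$, let $\delta_g$ be the function on the Tate side with $\delta_g(g',h)=1$ if $g'=g$, and $\delta_g(g',h)=0$ otherwise. We regard a character $\psi$ of $H$ as the function $(g',h)\mapsto\psi(h)$.

\begin{lem}\label{key}
Let $g$ be a central $p$-element of $H$. Then $\delta_g\psi\in L(H)\otimes_OB$ for every $\psi\in R(H)$.
\end{lem}

\begin{proof}
Over $B$, the torsion of the Tate curve is
\[
C[p^n]=\coprod_{u\in p^{-n}\Z/\Z}q^u\mu_{p^n}.
\]
On the component indexed by $u$, the function $z$ restricts to an element $z_u(w)$ of $D=B[w]/(w^{p^n}-1)$. By \eqref{embed}:
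\begin{enumerate}
\item[(a)] the residues $\bar z_u=z_u(1)\bmod p$ are distinct for distinct $u$;
\item[(b)] each $z_u$ generates $D$ as a $B$-algebra.
\end{enumerate}

Put $S=L(H)\otimes_OB$. This is a finite algebra over a complete local ring, hence a product of local rings. Evaluation at $(g',h)$ maps $S$ to the discrete valuation ring $B[\zeta_{p^n}]$, whose residue field is $B/p$. Every $p$-power root of unity reduces to $1$ in this field. By \eqref{points}, the reduction of \eqref{chern} at $(g',h)$ is therefore
\[
\prod_j(X+\bar z_{u_j}),
\]
where the $e^{2\pi iu_j}$ are the eigenvalues of $\rho(g')$.

So the resulting $B$-algebra homomorphism $\phi_{g'}\colon S\to B/p$ does not depend on $h$. By (a), it determines the eigenvalues of $g'$ in every irreducible representation, and hence the conjugacy class of $g'$. As $g$ is central, $\phi_{g'}=\phi_g$ only if $g'=g$.

Let $e\in S$ be the idempotent of the local factor belonging to $\phi_g$. Its value at $(g',h)$ is $0$ or $1$, and reduces to $\phi_{g'}(e)$. Hence $e=\delta_g$, and $\delta_g\in S$.

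Now let $\rho$ be irreducible, with character $\psi$. Then $\rho(g)$ is a scalar $e^{2\pi iu}$. By (b), there is a polynomial $\Phi\in B[X]$ with $w=\Phi(z_u(w))$ in $D$. If $h$ is a $p$-element and $w_1,\dots,w_d$ are the eigenvalues of $\rho(h)$, then
\[
\psi(h)=\sum_jw_j=\sum_j\Phi\bigl(z_u(w_j)\bigr).
\]
The right side is a polynomial over $B$, independent of $h$, in the elementary symmetric functions of the $z_u(w_j)$. These are the values $c_j(\rho)(g,h)$. Thus $\delta_g\psi\in\delta_gS\subset S$.
\end{proof}

\begin{prop}\label{local}
Let $f\in\Cl(H)$.
\begin{enumerate}
\item[(1)] Suppose that, for each $p$-element $g\in H$, the function $h\mapsto f(g,h)$ is the restriction to $p$-elements of a $B$-linear combination of characters of $C_H(g)$. Then $f\in M(H)$.
\item[(2)] Suppose that $H$ is a $p$-group, $g\in H$ is central and $f\in M(H)$. Then
\[
\frac1{|H|}\sum_{h\in H}f(g,h)\psi(h)\in B\qquad\text{for all }\psi\in R(H).
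\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The formula in Theorem~\ref{hkr}(2) defines transfers between the algebras $\Cl(H')$, compatible with scalar extension. Let $g$ run over representatives of the conjugacy classes of $p$-elements of $H$, and put
\[
\Lambda=\sum_g\Tr_{C_H(g)}^HL(C_H(g))\subset\Cl(H).
\]
By \eqref{LM}, $\Lambda\subset M(H)$.

By hypothesis and Lemma~\ref{key}, the function $f_g=\delta_g\cdot f(g,\cdot)$ on $C_H(g)$ belongs to $L(C_H(g))\otimes_OB$. Its transfer to $H$ vanishes at $(g',h)$ unless $g'$ is conjugate to $g$. At $(g,h)$, a coset $sC_H(g)$ contributes only if $s^{-1}gs=g$. So only the identity coset contributes, and the value is $f(g,h)$. Consequently
\begin{equation}\label{sectors}
f=\sum_g\Tr_{C_H(g)}^Hf_g\in\Lambda\otimes_OB.
\end{equation}
The image of $f$ in $\Cl(H)/\Lambda$ thus vanishes after tensoring with $B$. Since $B$ is faithfully flat over $O$, we obtain $f\in\Lambda\subset M(H)$.

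(2) For $y\in L(H)$ we have $fy\in M(H)$. By Theorem~\ref{hkr}(3),
\[
\int fy\in K\cap E^0_{(p)}=O.
\]
By linearity, $\int fy\in B$ for all $y\in L(H)\otimes_OB$. Take $y=\delta_g\psi$, which is allowed by Lemma~\ref{key}.
\end{proof}

\section{Integrality and the construction of the classes}\label{s5}

Let $\overline\E$ be the image of $\E$ under the character map. It is the quotient of $\E$ by its torsion, and $\overline\E^{\vee\vee}=\E^{\vee\vee}$. The stack $\M$ is regular of dimension two. So $\E^{\vee\vee}$ consists of the sections of $\E\otimes\Q=\mathcal C_G$ that lie in $\overline\E$ at every point of codimension one. This is automatic at points of characteristic zero. The remaining points are the generic points of the irreducible fibers $\M_{\F_p}$.

Let $f$ be a rational Norton series of weight $k$, regarded as a section by Lemma~\ref{rational}. Fix $p$ and use the notation of Section~\ref{s4}. Trivialize $\underline\omega$ over $\mathcal O_{Y,x}$. This changes expansions on the Tate curve by a unit of $B$, which affects none of the conditions below.

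Using the level $m$ structure, decompose each $\alpha$ into its prime-to-$p$ part $(a,b)$ and its $p$-part. For fixed $(a,b)$, we obtain an element $f_{a,b}\in\Cl(C_G(a,b))$. Its values on the Tate curve are
\begin{equation}\label{fab}
f_{a,b}(g,h)=\sum_r\chi_{ag,r}(bh)\,q^r.
\end{equation}

By Theorem~\ref{lurie}(3), the pullback of $\E$ to $E^0$ is $\prod_{[a,b]}E^0(BC_G(a,b))$. This is compatible with characters, because they are defined by restriction to abelian subgroups. Faithful flatness of $O\subset E^0_{(p)}$ shows that $f$ lies in $\overline\E\otimes\underline\omega^k$ at the generic point of $\M_{\F_p}$ if and only if
\begin{equation}\label{criterion}
f_{a,b}\in M(C_G(a,b))\quad\text{for all commuting $a,b$ of order prime to $p$.}
\end{equation}

\begin{prop}\label{equiv}
Condition \eqref{criterion} holds if and only if $\chi_{g,r}\in R(C_G(g))\otimes\Z_{(p)}$ for all $g\in G$ and all $r$.
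\end{prop}

\begin{proof}
Suppose that the coefficients are $p$-integral. Put $H=C_G(a,b)$ and let $g\in H$ be a $p$-element. Then $C_H(g)\subset C_G(ag)$, and $b$ is central in $C_H(g)$. So $b$ acts on each irreducible representation of $C_H(g)$ by an $m$-th root of unity. It follows that $h\mapsto\chi_{ag,r}(bh)$ is a $W$-linear combination of characters of $C_H(g)$. By \eqref{fab} and Proposition~\ref{local}(1), $f_{a,b}\in M(H)$.

Conversely, assume \eqref{criterion}. Write a given element of $G$ as $ag$, with $a$ its prime-to-$p$ part and $g$ its $p$-part. By Brauer's theorem \cite[Section 10.2]{Se}, $R(C_G(ag))\otimes\Z_{(p)}$ is spanned by characters induced from subgroups $\langle b_0\rangle\times P$. Here $b_0$ has order prime to $p$, and $P$ is a $p$-group. We may enlarge $P$ to contain $g$, which is central in $C_G(ag)$.

By Frobenius reciprocity, it suffices to show that $\chi_{ag,r}$ has $p$-integral inner products with the irreducible characters of each such subgroup. The order of $b_0$ is invertible in $W$. So it is enough to show that
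\[
\frac1{|P|}\sum_{h\in P}\chi_{ag,r}(bh)\psi(h)\in W\qquad(b\in\langle b_0\rangle,\ \psi\in R(P)).
\]
We have $P\subset C_G(a,b)$, and the restriction of $f_{a,b}$ to $P$ lies in $M(P)$. Apply Proposition~\ref{local}(2) and take the coefficient of $q^r$ in \eqref{fab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaf}]
Apply Proposition~\ref{equiv} at every prime. A rational Norton series is a section of $\E^{\vee\vee}\otimes\underline\omega^k$ exactly when all its coefficients are virtual characters. This is the first assertion.

Over $\Z[1/6]$, the cover $\M(3)\to\M$ is affine and Galois, and the order $48$ of its group is invertible. Hence taking global sections of quasi-coherent sheaves is exact, and
\[
\pi_{2k}\TMF_G[1/6]=H^0(\M[1/6],\E\otimes\underline\omega^k).
\]
By Proposition~\ref{free}, the kernel and cokernel of $\E\to\E^{\vee\vee}$ are coherent sheaves supported at finitely many closed points. These points have characteristics dividing $N_G$. The sections of these sheaves therefore form finite groups killed by a power of $N_G$. This proves the second assertion.
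\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{voa}, $f=\varphi_V$ is a Norton series of weight $k=-c$. So (1) follows from Theorem~\ref{sheaf}.

For (2), invert $N_G$ throughout. By Proposition~\ref{free} and Theorem~\ref{sheaf}, $f$ is a global section of $\E\otimes\underline\omega^k$. Consider the finite \'etale covers
\[
\M_1(2)\to\M[1/2],\qquad\M_1(3)\to\M[1/3],
\]
of degrees $3$ and $8$. Each source is a quotient of an affine scheme by $\mathbb G_m$, so its quasi-coherent sheaves have no higher cohomology. The descent spectral sequence collapses there, and the pullback of $f$ is the character of a homotopy class.

The trace along a finite \'etale cover induces the usual trace on homotopy sheaves. Taking traces, we see that $3f$ is realized over $\M[1/2]$ and $8f$ over $\M[1/3]$. So $24f$ is realized over both. The two classes agree over $\M[1/6]$, where the character map is injective. By the Mayer--Vietoris sequence, they come from a class over $\M$.

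For (3), the argument of Proposition~\ref{free} shows that $E^0(BG)$ is free over $E^0=W[[t]]$. The function $f_{1,1}$ lies in $E^0(BG)[1/p]$ by Theorem~\ref{hkr}(1). It lies in $E^0(BG)_{(p)}$ by Proposition~\ref{equiv}. Since $W[[t]][1/p]\cap W[[t]]_{(p)}=W[[t]]$, it lies in $E^0(BG)$. Undoing the trivialization of $\underline\omega$ gives a class in $E^{-2k}(BG)=E^{2c}(BG)$. It is unique because $E^0(BG)$ is torsion-free.
\end{proof}

\begin{rema}
For an arbitrary finite group, the proof shows that $\varphi_V$ is realized in $\pi_{-2c}\TMF_G[1/6]$ if and only if its image in the finite group
\[
H^0\bigl(\M[1/6],(\E^{\vee\vee}/\overline\E)\otimes\underline\omega^{-c}\bigr)
\]
vanishes. We do not know whether this obstruction is ever nonzero.
\end{rema}

\begin{rema}
The proof of Theorem~\ref{main}(2) applies to every Norton series. In that generality the factor $24$ is optimal: for $G=1$, a multiple $d\Delta$ of the discriminant comes from $\TMF$ only if $24\mid d$ \cite{Ho}. Removing this factor for $\varphi_V$ must therefore use properties of $V$ beyond those in Definition~\ref{norton}.
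\end{rema}

\end{document}
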